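# Short Proofs of Price-of-Anarchy Bounds for First-Price Auctions in Agentic Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** When AI agents compete for a prompt in a first-price auction, bid shading can hand the prompt to the wrong agent. Trivedi et al. (2026) bound the resulting welfare loss when several bidders usually have high values, a condition they call a *competitive floor*. They also prove a bound for *nearly independent* values. We give simpler proofs of both theorems by working with the quantiles of the winning bid. For competitive floors, the main calculation reduces to the monotonicity of one ratio, and it yields a stronger bound. For near-independence, the existing proof constructs a limiting equilibrium and then invokes the $1-1/e^2$ theorem of Jin and Lu (2022). Ours uses neither step and derives the constant $1-1/e^2$ directly.

## 1 Introduction

Suppose a platform auctions a user's prompt among AI agents, and the highest bidder wins and pays its bid. Agents bid below their values by different amounts, so the winner need not be the agent who values the prompt most. Equilibrium welfare is nevertheless at least $1-1/e$ of the optimum (Syrgkanis and Tardos, 2013). With independent values it is at least $1-1/e^2$ of the optimum (Jin and Lu, 2022).

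Trivedi et al. (2026) adapt both guarantees to agentic markets. Their primary theorem improves on $1-1/e$ when $m$ bidders clear a value threshold with probability $1-\epsilon$. Its proof uses a case analysis to derive a differential inequality in the price. That inequality is inhomogeneous and singular at the threshold, so the proof solves it up to a cutoff, estimates the remainder, and optimizes the cutoff.

Their secondary theorem says that the $1-1/e^2$ bound is stable under weak dependence. Its proof builds an exact equilibrium, with a new tie rule, from a sequence of approximate ones. It then applies the Jin–Lu theorem, which rests on a long chain of reductions to a worst-case instance.

Both arguments become short if auctions are indexed by the *quantile* of the winning bid.

**Contributions of this work.** We prove both theorems in full, using only standard real analysis and probability.

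1. **Competitive floors (§3):** The classical $1-1/e$ argument leaves unused the revenue from the cheapest $1/e$ fraction of auctions. One monotone ratio bounds that revenue, with no cutoff and nothing to optimize.
2. **Near-independence (§4):** We bound the welfare loss at each quantile by a first-order condition and integrate against an explicit weight. This gives $1-1/e^2$ under a hypothesis that passes directly to limits.

## 2 Preliminaries

There are $n\ge2$ bidders, whose nonnegative values $V_1,\dots,V_n$ have a joint prior $\mu$. Bidder $i$ observes $V_i$ and submits a bid $B_i\in[0,V_i]$, possibly using private randomness. A highest bidder wins and pays $R=\max_iB_i$. Ties are resolved by any announced rule that depends on the bids, possibly at random. The winner's utility is its value minus $R$, and all other utilities are zero.

An *equilibrium* is a Bayes–Nash equilibrium of this game. We use only the fact that no bidder can raise its expected utility by changing its own strategy. None of our deviations overbids.

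### 2.1 Welfare and price quantiles

The *welfare* $W$ is the winner's value, so the utilities sum to $W-R$. Let $V_{(1)}\ge\dots\ge V_{(n)}$ be the sorted values, and let $M=\mathbb E[V_{(1)}]$ be the optimal welfare. A price-of-anarchy bound is a lower bound on $\mathbb E[W]/M$ that holds at every equilibrium.

The quantile function of the price is
$$r(q)=\min\{b:\mathbb P(R\le b)\ge q\},\qquad r(0)=0.$$
It is nondecreasing and left-continuous. At a uniformly random $q$, it has the law of $R$.

## 3 First-price auctions with competitive floors

**Definition 1** (Trivedi et al., 2026). Let $\alpha,\epsilon\in[0,1]$ and $2\le m\le n$. The prior has an *$(\alpha,m,\epsilon)$-competitive floor* if $\mathbb P(V_{(m)}\ge\alpha M)\ge1-\epsilon$.

The penalty for failures of the floor is
$$S_m(\epsilon)=I_\epsilon(m-1,2)^{1/m}=\bigl[\epsilon^{m-1}\bigl(m-(m-1)\epsilon\bigr)\bigr]^{1/m}\in[\epsilon,1],$$
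where $I$ is the regularized incomplete beta function.

**Theorem 2.** *If $0<M<\infty$ and the prior has an $(\alpha,m,\epsilon)$-competitive floor, then every equilibrium satisfies*
$$\frac{\mathbb E[W]}{M}\ge1-\frac1e+\alpha\Bigl[\frac1e-S_m(\epsilon)\Bigr]_+.\tag{1}$$
*For $\epsilon<1/e$, it satisfies the stronger bound*
$$\frac{\mathbb E[W]}{M}\ge1-\frac1e+\frac\alpha e\bigl(1-S_m(e\epsilon)\bigr).\tag{2}$$

Inequality (1) is Theorem 3 of Trivedi et al. The proof, in Appendix B, has two steps. First, welfare is at least $(1-1/e)M+\int_0^{1/e}r$ under any prior. Second, a floor at level $c=\alpha M$ makes the ratio
$$\frac{\int_0^q\bigl(c-r(t)\bigr)\,dt}{\bigl(mq-(m-1)\epsilon\bigr)^{1/m}}$$
nonincreasing for $q>\epsilon$. Comparing its values at $\epsilon$ and at $1/e$ gives (2).

**Remark 3.** For $\alpha>0$, bound (2) exceeds $1-1/e$ whenever $\epsilon<1/e$, even with only two competitors. For example, take $\alpha=0.9$ and $\epsilon=0.1$. Passing from (1) to (2) raises the guarantee from about $63\%$ to $74\%$ when $m=2$, and from about $74\%$ to $80\%$ when $m=4$.

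## 4 First-price auctions with near-independent values

Now let all bidders observe a public state $X$, such as the prompt, before bidding. An equilibrium then induces an equilibrium under the conditional prior $\mu_x$ for almost every $x$. Let $\tau(x)$ be the total variation distance between $\mu_x$ and the product of its marginals.

**Theorem 4** (Trivedi et al., 2026, Theorem 5). *For each $n\ge2$ there is a nondecreasing $\eta_n:[0,1]\to[0,\infty)$, with $\eta_n(0)=\lim_{t\downarrow0}\eta_n(t)=0$, that has the following property. If $0\le V_i\le\bar v(X)<\infty$ almost surely for all $i$, then at every equilibrium and for almost every $x$,*
$$\mathbb E[W\mid X=x]\ge\Bigl(1-\frac1{e^2}\Bigr)\mathbb E[V_{(1)}\mid X=x]-\bar v(x)\,\eta_n(\tau(x)).$$

A limit of equilibria can have new ties, so we state the independent case without reference to a tie rule. Given independent pairs $(V_i,B_i)\in[0,1]^2$, define
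$$u_i(v)=\sup_{b\ge0}\,(v-b)_+\,\mathbb P\Bigl(\max_{j\ne i}B_j<b\Bigr),$$
$$\Lambda=\mathbb E[R]+\sum_i\mathbb E[u_i(V_i)],\qquad \overline W=\max\{V_i:B_i=R\}.$$
Thus $\Lambda$ is the revenue plus the utilities that the bidders could secure. The variable $\overline W$ is the welfare when ties go to the highest value.

**Proposition 5.** *If $\Lambda\le\mathbb E[\overline W]$, then $\Lambda\ge(1-1/e^2)M$.*

To see the idea, fix a price quantile $q$. Let $p$ be the probability that the strongest bidder at that quantile is not the winner, and let $s$ be the margin of the top value over the price. First-order conditions force the winner's margin to be at least $ps$. The expected loss is therefore at most $p(1-p)s$. This already suggests a loss of at most $M/4$. But a large $p$ also makes the price rise quickly, which uses up the margin. Accounting for this improves $1/4$ to $1/e^2$.

Theorem 4 follows because, as dependence vanishes, the limiting welfare lies between $\Lambda$ and $\mathbb E[\overline W]$. Appendix C contains both proofs.

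## 5 Related work

Bound (1) and Theorem 4 are due to Trivedi et al. (2026), and Appendix B uses the same two deviations as their proof. The first is their shifted form of the random bid of Syrgkanis and Tardos (2013). The second is the uniform upward deviation, which Bergemann et al. (2017) use to bound winning-bid distributions. Integration over quantiles of competing bids appears in Hartline et al. (2014) and Hoy et al. (2018). What we add is the combination of the two deviations through price quantiles, the monotone ratio, and bound (2).

For independent values, Hoy et al. (2018) prove a $0.743$ guarantee. We borrow their idea of bounding an inefficient winner's value through its own best response. The constant $1-1/e^2$ and its tightness are due to Jin and Lu (2022), who also work with the classical first-order relation between bids and values. Their worst-case instance guided our choice of the weight (7). We know of no earlier proof of their guarantee that avoids the reduction to that instance.

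We take the use of weak limits in Theorem 4 from Trivedi et al. Pairing securable payoffs with an upper semicontinuous total payoff is familiar from Reny (1999). Jackson et al. (2002) handle limiting ties through endogenous tie rules. Hartline et al. (2026) remove ties by spreading out atoms of the bid distributions, and the ranks in Appendix C serve a similar purpose.

## 6 Conclusion

In the quantiles of the winning bid, each guarantee comes from one monotone function. For competitive floors it is the normalized price shortfall of §3. For independent values it is a weighted margin of the top value over the price.

## Appendix A. Limitations

We do not claim that (2) is tight. Like the original, our proof of Theorem 4 gives no rate for $\eta_n$. Trivedi et al. separately obtain a linear rate under density assumptions, which we do not revisit. From the Jin–Lu theorem we reprove only what Theorem 4 needs, namely the welfare guarantee for bounded values without overbidding.

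## Appendix B. Proofs for competitive floors

Fix an equilibrium, and assume $M<\infty$.

**Lemma B.1.** $\ \mathbb E[W]\ge(1-1/e)M+\int_0^{1/e}r(q)\,dq$.

*Proof.* Put $\rho=r(1/e)$ and consider the following deviation for bidder $i$. If $V_i>\rho$, it bids $V_i-s$, where $s$ is drawn with density $1/s$ on $[(V_i-\rho)/e,\;V_i-\rho]$. It wins and earns $s$ whenever $s<V_i-R$. Averaged over $s$, its utility is therefore nonnegative and at least
$$V_i-\max\{R,\rho\}-\frac{V_i-\rho}{e}.$$
If $V_i\le\rho$, this expression is nonpositive, and the bidder bids zero.

Sum the $n$ equilibrium inequalities, keeping in each realization only the term of a highest-value bidder. This gives
$$\mathbb E[W-R]\ge M-\mathbb E[\max\{R,\rho\}]-\frac{M-\rho}{e}=\Bigl(1-\frac1e\Bigr)M-\int_{1/e}^1r(q)\,dq.$$
Now add $\mathbb E[R]=\int_0^1r$. ∎

**Lemma B.2.** *Let $c\ge0$ and $\mathbb P(V_{(m)}\ge c)\ge1-\epsilon$. Put $K(q)=\int_0^q(c-r(t))\,dt$ and $D(q)=mq-(m-1)\epsilon$. Then*
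$$K(q)\le c\,\epsilon^{1-1/m}D(q)^{1/m}\qquad\text{for }\epsilon<q<1.$$

*Proof.* For $0\le b<c$, consider the unilateral deviation in which bidder $i$ bids $\max\{B_i,b\}$ if $V_i\ge c$, and $B_i$ otherwise. In any realization, this costs the original winner at most $(b-R)_+$ and costs each original loser nothing. If $R<b$ and $V_{(m)}\ge c$, at least $m-1$ losers would each gain at least $c-b$. Summing the equilibrium inequalities gives
$$(m-1)(c-b)\bigl(\mathbb P(R<b)-\epsilon\bigr)\le\mathbb E[(b-R)_+].$$
If $r(q)<c$, let $b\downarrow r(q)$ and use $\mathbb P(R<b)\ge q$ to obtain
$$(m-1)(q-\epsilon)\bigl(c-r(q)\bigr)\le\mathbb E[(r(q)-R)_+]=K(q)-q\bigl(c-r(q)\bigr).$$
This also holds if $r(q)\ge c$, since the left side is then nonpositive.

Thus $DK'\le K$ almost everywhere on $(\epsilon,1)$. Since $D'=m$, the locally absolutely continuous function $K/D^{1/m}$ is nonincreasing there. Its value at $t$ is at most $ct^{1-1/m}$, because $K(t)\le ct$ and $D(t)\ge t$. Let $t\downarrow\epsilon$. ∎

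*Proof of Theorem 2.* If $\epsilon\ge1/e$, the bracket in (1) vanishes and Lemma B.1 suffices. Otherwise, Lemma B.2 with $c=\alpha M$ gives
$$\int_0^{1/e}r=\frac ce-K(1/e)\ge c\Bigl(\frac1e-\sigma\Bigr),\qquad \sigma=\Bigl[\epsilon^{m-1}\Bigl(\frac me-(m-1)\epsilon\Bigr)\Bigr]^{1/m}.$$
Since $\sigma=S_m(e\epsilon)/e$, Lemma B.1 yields (2). Since $\sigma\le\min\{1/e,S_m(\epsilon)\}$, inequality (1) follows. ∎

## Appendix C. Proofs for near-independence

### C.1 Proof of Proposition 5

**Ranks.** Draw independent uniform variables $\xi_i$, and order the bidders lexicographically by $(B_i,V_i,\xi_i)$. The top bidder has bid $R$ and value $\overline W$. Let $\Gamma$ be the distribution function of the top triple in this order. Define the independent *ranks* $T_i=\Gamma(B_i,V_i,\xi_i)$, and put $Q=\max_iT_i$.

The moment $\mathbb E[Q^k]$ is the probability that the top triple beats $k$ independent copies of itself. That triple has no atoms, so $\mathbb E[Q^k]=1/(k+1)$ and $Q$ is uniform. The distribution functions $H_i$ of the ranks therefore satisfy $\prod_iH_i(q)=q$.

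The functions $\log H_i$ are nondecreasing with sum $\log q$, so each is locally Lipschitz on $(0,1]$. In particular, almost surely only the top bidder has rank $Q$. Set $G_i(0)=0$, and for $q>0$ put
$$G_i(q)=\prod_{j\ne i}H_j(q)=\frac q{H_i(q)},\qquad a_i(q)=G_i(q)H_i'(q).$$
Given $T_i=q$, bidder $i$ is on top with probability $G_i(q)$. Hence $a_i(q)\,dq$ is the probability that $i$ is on top with rank in $dq$, and $\sum_ia_i=1$ wherever the derivatives exist.

If $B_j>r(q)$, then $T_j\ge\mathbb P(R\le r(q))\ge q$. So with probability at least $G_i(q)$, all rivals of $i$ bid at most $r(q)$. Considering bids just above $r(q)$ gives
$$u_i(v)\ge\bigl(v-r(q)\bigr)G_i(q)\qquad\text{for all }v,q\in[0,1].\tag{3}$$

**Sorting values by rank.** Let $\phi_i$ and $\theta_i$ be the left-continuous quantile functions of $V_i$ and $T_i$. For fixed marginals, the expectation of a product is largest under the comonotone coupling. Since $G_i$ is nondecreasing,
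$$\Lambda\le\mathbb E[\overline W]=\sum_i\mathbb E[V_iG_i(T_i)]\le\sum_i\int_0^1\phi_i(z)\,G_i(\theta_i(z))\,dz\le\Lambda.$$
The last step uses (3) and $\sum_i\mathbb E[r(T_i)G_i(T_i)]=\mathbb E[r(Q)]=\mathbb E[R]$. Thus equality holds throughout.

From now on take $(V_i,T_i)=(\phi_i(Z_i),\theta_i(Z_i))$ with independent uniform $Z_i$. This leaves $M$ unchanged, and $\Lambda$ is the expected value of the bidder with the highest rank.

Moreover, (3) is an equality at $(\phi_i(z),\theta_i(z))$ for almost every $z$. Since $H_i(\theta_i(z))=z$ whenever $\theta_i(z)>0$, this reads
$$z\,u_i(\phi_i(z))=\theta_i(z)\bigl(\phi_i(z)-r(\theta_i(z))\bigr).\tag{4}$$
The function $u_i$ is $1$-Lipschitz, so both sides are left-continuous. Hence (4) holds for every $z\in(0,1]$.

Put $v_i(q)=\phi_i(H_i(q))$. Then $V_i=v_i(T_i)$ when $T_i>0$. Also, $V_i\le v_i(q)$ on the event $\{T_i\le q\}=\{Z_i\le H_i(q)\}$.

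**The loss at one quantile.** Fix $q\in(0,1)$ at which $r$ and all the $H_i$ are differentiable, and drop the argument $q$. Call bidder $j$ *tight* if $u_j(v_j)H_j=q(v_j-r)$. In that case $v_j\ge r$, and by (3) the point $q$ maximizes $t\mapsto(v_j-r(t))G_j(t)$. Since $qG_j'/G_j=1-a_j$, the first-order condition is
$$(1-a_j)(v_j-r)=qr'.\tag{5}$$

If $a_j>0$, then $\theta_j(H_j(q))=q$, so $j$ is tight by (4).

A bidder $i$ with the largest $v_i$ is also tight. To see this, let $t=\theta_i(H_i(q))\le q$ and choose $j$ with $a_j>0$. By (3),
$$t\bigl(v_j-r(t)\bigr)\le u_j(v_j)H_j(t)\le u_j(v_j)H_j(q)=q\bigl(v_j-r(q)\bigr).$$
Adding $t(v_i-v_j)\le q(v_i-v_j)$ and using (4) gives
$$u_i(v_i)H_i(q)=t\bigl(v_i-r(t)\bigr)\le q\bigl(v_i-r(q)\bigr).$$
The reverse inequality is (3).

For this $i$, put $p=1-a_i$. Let $y\le v_i$ and $s=(y-r)_+$. Applying (5) to $j$ and to $i$ shows that $v_j-r\ge qr'\ge ps$ whenever $a_j>0$. The term $j=i$ in the following sum vanishes, so
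$$\sum_ja_j(y-v_j)_+\le p(1-p)s,\qquad\text{with }\ ps\le qr'.\tag{6}$$

**Integrating the loss.** Define
$$w(q)=\begin{cases}e^{-2},&0\le q\le e^{-2},\\[4pt]\dfrac{-q\log q}{4+\log q},&e^{-2}\le q\le1.\end{cases}\tag{7}$$
This function is continuous, $w(1)=0$, and $-w'=\frac14(1-w/q)_+^2$. Indeed, both sides of the last identity vanish on the first interval, and both equal $(2+\log q)^2/(4+\log q)^2$ on the second.

Completing the square in $p$ gives $p(1-p)\le pw/q-w'$. So for $y\le\max_jv_j(q)$, inequality (6) yields
$$\sum_ja_j(y-v_j)_+\le g_q(y):=\bigl(wr'-w'\cdot(y-r)\bigr)\mathbf 1\{y>r\}.$$
The function $g_q$ is nonnegative and nondecreasing in $y$. For fixed $y$, it equals almost everywhere the negative derivative of $q\mapsto w(q)(y-r(q))_+$. The latter function is nonincreasing with values in $[0,y/e^2]$. Hence $\int_0^1g_q(y)\,dq\le y/e^2$.

Given that $j$ is on top with rank $q$, its value is $v_j(q)$, and its rivals have the same joint law as they do given $Q\le q$. On the event $Q\le q$ we have $V_{(1)}\le\max_jv_j(q)$. Conditioning on this event replaces each $Z_i$ by $H_i(q)Z_i$, which can only lower the values. Therefore
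$$\begin{aligned}
M-\Lambda&=\int_0^1\sum_ja_j(q)\,\mathbb E\Bigl[\bigl(\max_{l\ne j}V_l-v_j(q)\bigr)_+\Bigm|Q\le q\Bigr]\,dq\\
&\le\int_0^1\mathbb E\bigl[g_q(V_{(1)})\mid Q\le q\bigr]\,dq\\
&\le\int_0^1\mathbb E\bigl[g_q(V_{(1)})\bigr]\,dq\;\le\;\frac M{e^2}.\qquad∎
\end{aligned}$$

### C.2 Proof of Theorem 4

Condition on $X=x$. The case $\bar v(x)=0$ is trivial, and otherwise we rescale so that $\bar v(x)=1$.

Define $\eta_n(t)$ as the supremum of the shortfall $[(1-e^{-2})M-\mathbb E[W]]_+$ over all priors on $[0,1]^n$ with $\tau\le t$, all tie rules, and all equilibria. This function is nondecreasing and bounded, and it satisfies the required inequality. It remains to show that $\eta_n(t)\to0$ as $t\downarrow0$, which also forces $\eta_n(0)=0$.

If this fails, there is a sequence of equilibria, indexed by $k$, with $\tau_k\to0$ and shortfalls bounded away from zero. Pass to a subsequence along which the law of each pair $(V_i^k,B_i^k)$ converges weakly. Private randomization cannot increase total variation, so the joint law of the pairs is within $\tau_k$ of the product of their laws. It therefore converges weakly to the law of *independent* pairs $(V_i,B_i)$. By continuity, $M^k\to M$ and $\mathbb E[R^k]\to\mathbb E[R]$. We claim that
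$$\Lambda\le\liminf_k\mathbb E[W^k]\le\mathbb E[\overline W].\tag{8}$$

For the upper bound, a small perturbation of the bids can only shrink the set of highest bidders. So $\overline W$ is an upper semicontinuous function of the values and bids. Since $W^k\le\overline W{}^k$, the portmanteau theorem gives the bound.

For the lower bound, fix $i$ and $\gamma>0$. Both $u_i$ and the payoffs in its definition are $1$-Lipschitz in $v$, so some step function $\beta(v)$ of bids attains $u_i(v)$ to within $\gamma$ for every $v$. By Lusin's theorem we may make $\beta$ continuous, at a further expected cost of at most $\gamma$ under the law of $V_i$. By truncation we may assume $0\le\beta(v)\le v$.

In equilibrium $k$, bidder $i$ could deviate to $\beta$. Its expected utility is therefore at least
$$\mathbb E\Bigl[\bigl(V_i^k-\beta(V_i^k)\bigr)\,\mathbf 1\bigl\{\max_{j\ne i}B_j^k<\beta(V_i^k)\bigr\}\Bigr].$$
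The integrand is bounded and lower semicontinuous, and the limiting pairs are independent. So the lower limit of this expectation is at least $\mathbb E[u_i(V_i)]-2\gamma$. Summing over $i$, adding revenue, and letting $\gamma\downarrow0$ proves (8).

By (8), Proposition 5 applies to the limit, and
$$\liminf_k\mathbb E[W^k]\ge\Lambda\ge(1-e^{-2})\lim_kM^k.$$
This contradicts the choice of the sequence. ∎
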